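\documentclass[a4paper,12pt]{elsarticle}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\h}{\mathcal{H}}
\newcommand{\e}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{frontmatter}
\title{\textbf{A short proof of well-posedness and of the existence of a strong attractor for a beam model with degenerate nonlocal strong damping}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yan and Zhong proved that the hinged beam equation $u_{tt}-\kappa\Delta u+\Delta^2u-\gamma(\|\Delta u\|^2+\|u_t\|^2)^q\Delta u_t+f(u)=0$ is well posed in the energy space $\h$, and that it has a global attractor which is compact and attracting in the stronger space $\h_{1/q}$. We give a much shorter proof under the same hypotheses. It rests on one observation: in the $\h_{1/q}$ energy identity, the degenerate damping absorbs any $L^2$ force that is bounded by a multiple of the energy norm of the solution. Applied to $tu$, this gives the smoothing estimate. Applied to the high modes of $tu$, it gives the strong attractor.
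\end{abstract}
\end{frontmatter}

\section{Introduction}

The subject of this paper is the extensible beam equation
\begin{equation}\label{beam}
u_{tt}-\kappa\Delta u+\Delta^2u-\gamma(\|\Delta u\|^2+\|u_t\|^2)^q\Delta u_t+f(u)=0\quad\text{in }\Omega\times\mathbb{R}^+
\end{equation}
on a bounded $C^\infty$ domain $\Omega\subset\mathbb{R}^n$. Here $\kappa\ge0$, $\gamma>0$, $q\ge1$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. The source $f$ may have critical growth (see Assumption \ref{ass}). We impose initial and hinged boundary conditions:
\begin{equation}\label{data}
u(0)=u_0,\quad u_t(0)=u_1,\qquad u|_{\partial\Omega}=\Delta u|_{\partial\Omega}=0.
\end{equation}
The damping is called degenerate because its coefficient vanishes at the origin of the energy space $\h=(H^2\cap H^1_0)\times L^2$.

Damping of this kind goes back to the work of Balakrishnan and Taylor \cite{BT} on flight structures. Jorge Silva, Narciso and Vicente \cite{SNV} constructed regular solutions of \eqref{beam} in the clamped case, proved their polynomial decay, and asked whether the problem is well posed for weak solutions. Cavalcanti et al.\ \cite{CCSN} treated a degenerate coefficient that depends on $\|\Delta u\|$ alone. For strictly positive coefficients, Sun and Yang \cite{SY} obtained strong global and exponential attractors. Attractors for related equations with degenerate nonlocal damping are studied in \cite{GSNV,SCN,TYXZ,VN}.

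For problem \eqref{beam}--\eqref{data} the theory is due to Yan and Zhong \cite{YZ}. Their first result is that weak solutions exist, are unique, and belong to the smoother space $\h_{1/q}$ at positive times \cite[Theorems 3.4 and 3.6]{YZ}. Their second is that there is a global attractor which is compact in $\h_{1/q}$ and attracts the bounded sets of $\h$ in that norm \cite[Theorems 4.3 and 5.8]{YZ}. The proof contains three separate multiplier computations, for smoothing, for dissipativity and for the high modes. The first and third differentiate both $f(u)$ and the damping coefficient in time, and control the resulting terms by fractional Sobolev embeddings and repeated integration by parts. The theory of norm-to-weak continuous semigroups \cite{ZYS} and Condition (C) \cite{MWZ} then yield the strong attractor. Xu and Xie \cite{XX} carried this scheme over to a beam of Kirchhoff type. We know of no other proof.

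Our aim is to prove both results, under the same hypotheses, without these computations. Put $s=1/q$ and $r=\|(u,u_t)\|_\h$. Lemma \ref{absorb} shows that an $L^2$ force of size $O(r)$ is absorbed by the damping in the $\h_s$ energy identity, with a remainder that does not depend on $r$. The source $f(u)$ is such a force, since $f(0)=0$. So are the two extra terms that appear when $u$ is replaced by $tu$. This gives the smoothing estimate at once (Lemma \ref{smooth}). On the high modes the source has size $\eta r$ with $\eta$ small, and the same estimate then gives the strong attractor. Dissipativity follows from compactness and the energy equality. We never differentiate $f(u)$ or the damping coefficient in time, and the only Sobolev embedding we use is $H^2\subset L^{2p+2}$, so all dimensions are treated together. The first result is Theorems \ref{exist} and \ref{unique} below, and the second is Theorems \ref{attr} and \ref{strong}. As a by-product, the factor $t^{-1-s}$ in the smoothing estimate of \cite{YZ} improves to $t^{-1}$.

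No result of \cite{YZ} is used, but several ideas come from there. These are the exponent $s=1/q$ and its link to the damping through interpolation, the proof of the energy equality by projection, and the reduction of uniqueness to a lower bound for $r$, including the differential inequality behind that bound. The splitting into low and high modes is the idea underlying Condition (C) \cite{MWZ}. Multiplying the unknown by $t$ is a classical parabolic device, and our proof of dissipativity is the usual LaSalle argument for gradient systems \cite{Hale}.

Section 2 fixes the notation. Section 3 contains the main estimate and the well-posedness theory. The attractor is constructed in $\h$ in Section 4, and is shown to be an attractor in $\h_{1/q}$ in Section 5.

\section{Preliminaries}

We write $(\cdot,\cdot)$ for the inner product of $L^2=L^2(\Omega)$ and for the duality pairings extending it. Let $A=\Delta^2$ with the hinged boundary conditions, so that $A^{1/2}$ is the Dirichlet operator $-\Delta$. Let $(e_j)$ be an orthonormal basis of $L^2$ with $Ae_j=\lambda_je_j$ and $0<\lambda_1\le\lambda_2\le\cdots\to\infty$. We denote by $P_m$ the orthogonal projection onto $X_m=\operatorname{span}\{e_1,\dots,e_m\}$ and put $Q_m=I-P_m$. On pairs these projections act componentwise.

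For $\sigma\in\mathbb{R}$ set
\[
V_\sigma=D(A^{\sigma/4}),\qquad \|v\|_\sigma^2=\sum_j\lambda_j^{\sigma/2}(v,e_j)^2,\qquad \h_\sigma=V_{2+\sigma}\times V_\sigma,\qquad \h=\h_0 .
\]
Thus $V_1=H^1_0$ with $\|v\|_1=\|\nabla v\|$, and $V_2=H^2\cap H_0^1$ with $\|v\|_2=\|\Delta v\|$. The embedding $\h_\sigma\subset\h_{\sigma'}$ is compact when $\sigma>\sigma'$. Throughout the paper
\[
s=1/q\in(0,1].
\]
H\"older's inequality for series gives
\begin{equation}\label{interp}
\|v\|_\sigma\le\|v\|^{1-\frac{\sigma}{1+s}}\,\|v\|_{1+s}^{\frac{\sigma}{1+s}},\qquad 0\le\sigma\le1+s.
\end{equation}

For a function $z$ of time we write
\[
\xi_z=(z,z_t),\qquad r_z=\|\xi_z\|_\h,\qquad \e_\sigma(z)=\|z_t\|_\sigma^2+\kappa\|z\|_{1+\sigma}^2+\|z\|_{2+\sigma}^2 .
\]
Then $\e_\sigma(z)^{1/2}$ is a Hilbert norm of $\xi_z$, equivalent to and not smaller than $\|\xi_z\|_{\h_\sigma}$. Given a nonnegative $r\in L^\infty(0,T)$, define the linear operator
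\[
\LL_rz=z_{tt}+\kappa A^{1/2}z+Az+\gamma r^{2q}A^{1/2}z_t .
\]
It commutes with $P_m$, and problem \eqref{beam}--\eqref{data} reads
\begin{equation}\label{eq}
\LL_{r_u}u+f(u)=0,\qquad \xi_u(0)=(u_0,u_1).
\end{equation}
For $z\in W^{2,\infty}(0,T;X_m)$ we have, almost everywhere, the energy identity
\begin{equation}\label{id}
\frac{d}{dt}\e_\sigma(z)+2\gamma r^{2q}\|z_t\|_{1+\sigma}^2=2(\LL_rz,A^{\sigma/2}z_t).
\end{equation}
It will be used with $\sigma=0$ and $\sigma=s$.

Constants may depend on $\Omega,\kappa,\gamma,q$ and $f$. Any further dependence is shown by subscripts, and $C_R$, $C_{R,T}$ are taken increasing in $R$ and $T$.

\section{Well-posedness of weak solutions}

The following hypotheses, which are those of \cite{YZ}, are in force from now on.

\begin{assumption}\label{ass}
We have $\kappa\ge0$, $\gamma>0$ and $q\ge1$. The function $f\in C^1(\mathbb{R})$ satisfies
\[
f(0)=0,\qquad |f'(a)|\le C(1+|a|^p),\qquad \liminf_{|a|\to\infty}f'(a)>-\lambda_1,
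\]
where $1\le p<\infty$, and $p\le\frac{4}{n-4}$ if $n\ge5$.
\end{assumption}

\begin{remark}\rm
The restriction on $p$ gives $V_2\subset L^{2p+2}$. By H\"older's inequality,
\begin{equation}\label{lip}
\|f(v)-f(w)\|\le C_R\|v-w\|_2,\qquad \|f(v)\|\le C_R\|v\|_2\qquad\text{if }\|v\|_2,\|w\|_2\le R.
\end{equation}
Let $F(a)=\int_0^af$. The condition at infinity provides $\mu\in[0,\lambda_1)$ such that
\begin{equation}\label{sign}
f(a)a\ge-\mu a^2-C,\qquad F(a)\ge-\tfrac{\mu}{2}a^2-C .
\end{equation}
Hence the energy
\[
E(v,w)=\tfrac12\big(\|w\|^2+\kappa\|v\|_1^2+\|v\|_2^2\big)+\int_\Omega F(v)\,dx
\]
is continuous on $\h$, is bounded on bounded sets, and satisfies
\begin{equation}\label{coer}
E(\xi)\ge\tfrac12(1-\mu/\lambda_1)\|\xi\|_\h^2-C .
\end{equation}
\end{remark}

\begin{Def}
A weak solution of \eqref{eq} on $[0,T]$ is a function $u$ with $\xi_u\in L^\infty(0,T;\h)$ which satisfies the equation in the sense of $V_{-2}$-valued distributions on $(0,T)$ and takes the initial data $(u_0,u_1)$.
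\end{Def}

\begin{remark}\rm
By the equation and \eqref{lip},
\begin{equation}\label{dt}
\|\partial_t\xi_u\|_{\h_{-2}}\le C_R\qquad\text{if } r_u\le R .
\end{equation}
So $\xi_u$ has a weakly continuous representative $[0,T]\to\h$. We always use it, and it gives meaning to the initial condition. The definition in \cite{YZ} is phrased with test functions compactly supported in $\Omega$. The formulation in $V_{-2}$ also records the condition $\Delta u|_{\partial\Omega}=0$, and it is the one used in the proofs there.
\end{remark}

The next two lemmas concern the linear operator $\LL_r$ with an arbitrary nonnegative $r\in L^\infty(0,T)$. No regularity of $r$ is needed, and the constants do not depend on $m$ or $T$.

\begin{lemma}\label{absorb}
Let $z\in W^{2,\infty}(0,T;X_m)$ satisfy $\|\LL_rz\|\le Mr$ and $\|z_t\|\le Nr$, with constants $M,N>0$. Then
\[
\frac{d}{dt}\e_s(z)+\gamma r^{2q}\|z_t\|_{1+s}^2\le\gamma^{-s}(2M)^{1+s}N^{1-s}.
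\]
\end{lemma}

\begin{proof}
Put $D=r^{2q}\|z_t\|_{1+s}^2$. We use \eqref{id} with $\sigma=s$, then \eqref{interp} with $\sigma=2s\le1+s$, and then $qs=1$:
\[
\frac{d}{dt}\e_s(z)+2\gamma D\le2Mr\|z_t\|_{2s}
\le2Mr\,(Nr)^{\frac{1-s}{1+s}}\|z_t\|_{1+s}^{\frac{2s}{1+s}}
=2MN^{\frac{1-s}{1+s}}D^{\frac{s}{1+s}} .
\]
By Young's inequality the right side is at most $\gamma D+\gamma^{-s}(2M)^{1+s}N^{1-s}$.
\end{proof}

\begin{lemma}\label{smooth}
Let $y\in W^{2,\infty}(0,T;X_m)$ satisfy $r_y\le r\le R$ and $\|\LL_ry\|\le\eta r$, with a constant $\eta\ge0$. Then
\begin{equation}\label{key}
\e_s(y(t))\le C_R\,(t^{-1}+t^{-s})(1+\eta t)^{1+s},\qquad 0<t\le T .
\end{equation}
\end{lemma}

\begin{proof}
The function $z(\tau)=\tau y(\tau)$ satisfies
\[
z_t=y+\tau y_t,\qquad \LL_rz=\tau\LL_ry+2y_t+\gamma r^{2q}A^{1/2}y .
\]
Since $\|y_t\|\le r$ and $\|A^{1/2}y\|\le r$, Lemma \ref{absorb} applies on $(0,t)$ with $M=2+\gamma R^{2q}+\eta t$ and $N=\lambda_1^{-1/2}+t$. Therefore
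\[
\e_s(z(t))-\e_s(z(0))\le C_R\,t\,(1+t)^{1-s}(1+\eta t)^{1+s}.
\]
The left side equals
\[
t^2\e_s(y(t))+t\,\phi'(t)+\phi(t)-\phi(0),\qquad\text{where }\phi=\|y\|_s^2 .
\]
As $2s\le2$, we have $|\phi'|\le2\|y_t\|\|y\|_{2s}\le CR^2$, so the terms containing $\phi$ are bounded in absolute value by $CR^2t$. Divide by $t^2$ and use $(1+t)^{1-s}\le1+t^{1-s}$.
\end{proof}

\begin{thm}\label{exist}
Let $T>0$ and $\|(u_0,u_1)\|_\h\le R$.

(i) Problem \eqref{eq} has a weak solution on $[0,T]$.

(ii) Every weak solution satisfies, for $0<t\le T$,
\begin{align}
\|\xi_u(t)\|_\h^2+\int_0^tr_u^{2q}\|u_t\|_1^2\,d\tau&\le C_R,\label{est0}\\
\|\xi_u(t)\|_{\h_s}^2+\int_t^Tr_u^{2q}\|u_t\|_{1+s}^2\,d\tau&\le C_{R,T}\,t^{-1}.\label{ests}
\end{align}
In particular $\xi_u\in L^\infty(a,T;\h_s)$ for $0<a<T$.

(iii) Every weak solution satisfies $\xi_u\in C([0,T];\h)$ and
\begin{equation}\label{energy}
E(\xi_u(t))+\gamma\int_{t_0}^tr_u^{2q}\|u_t\|_1^2\,d\tau=E(\xi_u(t_0)),\qquad 0\le t_0\le t\le T .
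\end{equation}
\end{thm}

\begin{proof}
\textbf{(i)} Let $u^m$ be the $X_m$-valued solution of the Galerkin system
\[
\LL_{r_m}u^m+P_mf(u^m)=0,\qquad r_m=r_{u^m},\qquad \xi_{u^m}(0)=P_m(u_0,u_1).
\]
This is an ODE with locally Lipschitz right side. By \eqref{id} with $\sigma=0$, the energy $E(\xi_{u^m})$ does not increase. So by \eqref{coer} the solution is global and $r_m\le C_R$. The bound \eqref{dt} holds for $u^m$ as well. By the Arzel\`a--Ascoli theorem, a subsequence of $\xi_{u^m}$ converges in $C([0,T];\h_{-2})$ to some $\xi_u$, and $\xi_u(0)=(u_0,u_1)$.

By \eqref{lip}, Lemma \ref{smooth} applies to $y=u^m$ with $r=r_m$ and $\eta=C_R$. For each $t>0$ the sequence $\xi_{u^m}(t)$ is therefore bounded in $\h_s$, and so it converges to $\xi_u(t)$ in $\h$. Consequently $r_m\to r_u$, and $f(u^m)\to f(u)$ in $L^2$, pointwise in $t$ and boundedly. Test the Galerkin equation with a fixed $e_j$, integrate in time, and pass to the limit by dominated convergence. This shows that $u$ is a weak solution.

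\textbf{(iii)} Let $u$ be any weak solution. Then $f(u)\in L^\infty(0,T;L^2)$, and $y=P_mu$ belongs to $W^{2,\infty}(0,T;X_m)$ and solves
\begin{equation}\label{proj}
\LL_{r_u}y=-P_mf(u).
\end{equation}
Integrate \eqref{id} with $\sigma=0$ for $y$ and let $m\to\infty$, using monotone convergence in the damping term. We get
\begin{equation}\label{quad}
\e_0(u(t))+2\gamma\int_{t_0}^tr_u^{2q}\|u_t\|_1^2\,d\tau=\e_0(u(t_0))-2\int_{t_0}^t(f(u),u_t)\,d\tau .
\end{equation}
Thus $\e_0(u)$ is absolutely continuous. Together with the weak continuity of $\xi_u$, this gives $\xi_u\in C([0,T];\h)$. Next, $u(x,\cdot)$ is absolutely continuous for almost every $x$, and $f(u)u_t\in L^1(\Omega\times(0,T))$. By Fubini's theorem the last integral in \eqref{quad} equals $\int_\Omega[F(u(t))-F(u(t_0))]\,dx$. This proves \eqref{energy}.

\textbf{(ii)} Estimate \eqref{est0} follows from \eqref{energy} and \eqref{coer}. By \eqref{est0}, \eqref{lip} and \eqref{proj}, the function $y=P_mu$ satisfies $\|\LL_{r_u}y\|\le C_Rr_u$ and $r_y\le r_u\le C_R$. Lemma \ref{smooth} gives $\e_s(y(t))\le C_{R,T}t^{-1}$. Lemma \ref{absorb} with $z=y$ gives
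\[
\gamma\int_t^Tr_u^{2q}\|y_t\|_{1+s}^2\,d\tau\le\e_s(y(t))+C_RT .
\]
Letting $m\to\infty$, we obtain \eqref{ests}.
\end{proof}

For uniqueness we need to know that solutions neither leave the origin nor reach it.

\begin{lemma}\label{lower}
Every weak solution on $[0,T]$ with $r_u(0)\le R$ satisfies
\begin{equation}\label{upper}
r_u(t)\le C_{R,T}\,r_u(0),\qquad 0\le t\le T.
\end{equation}
If $K\subset\h\setminus\{0\}$ is compact, there is $k=k(K,T)>0$ such that $r_u\ge k$ on $[0,T]$ for every weak solution with $\xi_u(0)\in K$.
\end{lemma}

\begin{proof}
Put $D=r_u^{2q}\|u_t\|_{1+s}^2$. By \eqref{interp} with $\sigma=1$ and $qs=1$,
\[
r_u^{2q}\|u_t\|_1^2\le r_u^2D^{\frac1{1+s}}\le r_u^2(1+D).
\]
Also $|(f(u),u_t)|\le C_Rr_u^2$. So \eqref{quad} gives, almost everywhere,
\begin{equation}\label{two}
-C_R(1+D)\,\e_0(u)\le\frac{d}{dt}\e_0(u)\le C_R\,\e_0(u).
\end{equation}
The right inequality implies \eqref{upper}.

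Now let $R=\max_K\|\xi\|_\h$ and $2\rho=\min_K\|\xi\|_{\h_{-2}}>0$. By \eqref{dt} there is $t_0=t_0(K,T)\in(0,T]$ such that $\rho\le\|\xi_u\|_{\h_{-2}}\le Cr_u$ on $[0,t_0]$. On $[t_0,T]$, the left inequality in \eqref{two} and \eqref{ests} give
\[
\e_0(u(t))\ge\e_0(u(t_0))\exp\big(-C_R(T+C_{R,T}t_0^{-1})\big).\qedhere
\]
\end{proof}

\begin{thm}\label{unique}
The weak solution of \eqref{eq} is unique. If $K\subset\h\setminus\{0\}$ is compact and $u,v$ are weak solutions with $\xi_u(0),\xi_v(0)\in K$, then
\begin{equation}\label{stab}
\|\xi_u(t)-\xi_v(t)\|_\h\le C_{K,T}\|\xi_u(0)-\xi_v(0)\|_\h,\qquad 0\le t\le T .
\end{equation}
\end{thm}

\begin{proof}
By \eqref{upper}, zero data give only the zero solution. It therefore suffices to prove \eqref{stab}. Let $R=\max_K\|\xi\|_\h$. By Lemma \ref{lower} and \eqref{est0}, we have $k\le r_u,r_v\le C_R$, and $u_t,v_t$ are bounded in $L^2(0,T;V_1)$ by $C_Rk^{-q}$. The difference $w=u-v$ solves
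\[
\LL_{r_u}w=f(v)-f(u)-\gamma(r_u^{2q}-r_v^{2q})A^{1/2}v_t,
\]
and $|r_u^{2q}-r_v^{2q}|\le C_Rr_w$. Integrate \eqref{id} with $\sigma=0$ for $P_mw$, let $m\to\infty$, and use \eqref{lip}:
\[
\e_0(w(t))+2\gamma k^{2q}\int_0^t\|w_t\|_1^2\,d\tau\le\e_0(w(0))+C_R\int_0^t\big(r_w^2+r_w\|v_t\|_1\|w_t\|_1\big)\,d\tau .
\]
By Young's inequality,
\[
\e_0(w(t))\le\e_0(w(0))+C_{R,k}\int_0^t(1+\|v_t\|_1^2)\,\e_0(w)\,d\tau ,
\]
and Gronwall's lemma gives \eqref{stab}.
\end{proof}

The formula $S(t)(u_0,u_1)=\xi_u(t)$ now defines a semigroup on $\h$, and $S(t)\h\subset\h_s$ for $t>0$.

\begin{prop}\label{cont}
Let $\xi_j\to\xi$ in $\h$ and $t_j\to t$ in $[0,\infty)$. Then $S(t_j)\xi_j\to S(t)\xi$ in $\h$. If $t>0$, the convergence also holds weakly in $\h_s$.
\end{prop}

\begin{proof}
If $\xi=0$, use \eqref{upper}. If $\xi\ne0$, use the continuity of $S(\cdot)\xi$ and \eqref{stab} with $K=\{\xi\}\cup\{\xi_j:j\ge j_0\}$ for large $j_0$. When $t>0$, the sequence $S(t_j)\xi_j$ is eventually bounded in $\h_s$ by \eqref{ests}, which gives the weak convergence.
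\end{proof}

\section{Global attractor in $\h$}

We write $\dist_Y(B,B')=\sup_{\xi\in B}\inf_{\zeta\in B'}\|\xi-\zeta\|_Y$.

\begin{Def}
A set $\B\subset\h$ is absorbing if, for each bounded $B\subset\h$, it contains $S(t)B$ for all large $t$. A global attractor is a compact set $\A\subset\h$ such that $S(t)\A=\A$ for $t\ge0$ and $\dist_\h(S(t)B,\A)\to0$ as $t\to\infty$ for each bounded $B\subset\h$.
\end{Def}

By \eqref{ests}, the map $S(1)$ takes bounded sets of $\h$ to bounded sets of $\h_s$, and hence to relatively compact sets of $\h$. This makes a separate dissipative estimate unnecessary.

\begin{prop}\label{diss}
There is an absorbing set $\B$ which is compact in $\h$, is bounded in $\h_s$, and satisfies $S(t)\B\subset\B$ for $t\ge0$.
\end{prop}

\begin{proof}
An equilibrium $(v,0)$ satisfies $\kappa A^{1/2}v+Av+f(v)=0$. Pairing with $v$ and using \eqref{sign} gives $(1-\mu/\lambda_1)\|v\|_2^2\le C$. So the supremum $E_*$ of $E$ over the equilibria is finite. The set
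\[
\B_0=\{\xi\in\h:E(\xi)<E_*+1\}
\]
is open, is bounded by \eqref{coer}, and is positively invariant by \eqref{energy}.

Every trajectory enters $\B_0$. Indeed, $\{S(t)\xi:t\ge1\}$ is the image under $S(1)$ of a bounded set, so $S(t_j)\xi\to\zeta$ in $\h$ for some $t_j\to\infty$. Let $\ell$ be the limit of the nonincreasing function $E(S(t)\xi)$. By continuity, $E(S(t)\zeta)=\lim_jE(S(t+t_j)\xi)=\ell$ for all $t\ge0$. The solution $u$ starting at $\zeta$ thus has $r_u^{2q}\|u_t\|_1^2=0$ almost everywhere, by \eqref{energy}. Since $r_u\ge\|u_t\|$, this forces $u_t=0$. So $\zeta$ is an equilibrium and $\ell\le E_*$.

The open sets $S(t)^{-1}\B_0$ therefore increase with $t$ and cover $\h$. If $B$ is bounded, one of them contains the compact set $\overline{S(1)B}$. Hence $\B_0$ is absorbing. The closure $\B$ of $S(1)\B_0$ in $\h$ has the required properties, because $S(t)$ is continuous and closed balls of $\h_s$ are compact in $\h$.
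\end{proof}

\begin{thm}\label{attr}
The semigroup $S(t)$ has a global attractor $\A$ in $\h$. It is contained in $\B$, and so it is bounded in $\h_s$.
\end{thm}

\begin{proof}
A semigroup of continuous maps of a Banach space that has a compact absorbing set has a unique global attractor, which lies in that set \cite[Chapter I, Theorem 1.1]{Temam}. Apply this with Propositions \ref{cont} and \ref{diss}.
\end{proof}

\section{Global attractor in $\h_{1/q}$}

\begin{Def}[cf.\ \cite{BV,ZYS}]
The semigroup $S(t)$ is a norm-to-weak continuous $(\h,\h_s)$-semigroup if $S(t)\h\subset\h_s$ for $t>0$, and $S(t_j)\xi_j\to S(t)\xi$ weakly in $\h_s$ whenever $(\xi_j,t_j)\to(\xi,t)$ in $\h\times(0,\infty)$. An $(\h,\h_s)$-global attractor is a compact set $\A\subset\h_s$ such that $S(t)\A=\A$ for $t\ge0$ and $\dist_{\h_s}(S(t)B,\A)\to0$ as $t\to\infty$ for each bounded $B\subset\h$.
\end{Def}

To apply Lemma \ref{smooth} to the high modes, we need $Q_mf(v)$ to be small relative to $\|v\|_2$.

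\begin{lemma}\label{tail}
If $K\subset V_2$ is compact, there are numbers $\eta_m\to0$ such that $\|Q_mf(v)\|\le\eta_m\|v\|_2$ for all $v\in K$.
\end{lemma}

\begin{proof}
For $k\ge1$ let $v^k=\max\{-k,\min\{v,k\}\}$. Since $f(0)=0$ and $f$ is Lipschitz on $[-k,k]$, we have $f(v^k)\in H_0^1$ and $\|f(v^k)\|_1\le C_k\|v\|_1$. Moreover $|f(v)-f(v^k)|\le C|v|^{p+1}\mathbf 1_{\{|v|>k\}}$. Hence
\begin{align*}
\|Q_mf(v)\|&\le\lambda_{m+1}^{-1/4}\|f(v^k)\|_1+\|f(v)-f(v^k)\|\\
&\le\Big(C_k\lambda_{m+1}^{-1/4}+C\|v\mathbf 1_{\{|v|>k\}}\|_{L^{2p+2}}^p\Big)\|v\|_2 .
\end{align*}
As $K$ is compact in $L^{2p+2}$, the functions $|v|^{2p+2}$, $v\in K$, are uniformly integrable. So the second term in parentheses tends to $0$ as $k\to\infty$, uniformly on $K$. Choose first $k$ and then $m$ large.
\end{proof}

\begin{thm}\label{strong}
Under Assumption \ref{ass}, $S(t)$ is a norm-to-weak continuous $(\h,\h_s)$-semigroup, and the set $\A$ of Theorem \ref{attr} is its unique $(\h,\h_s)$-global attractor.
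\end{thm}

\begin{proof}
The first assertion is contained in Theorem \ref{exist} and Proposition \ref{cont}. Uniqueness holds because an $(\h,\h_s)$-global attractor is also a global attractor in $\h$.

Let $R=\max_\B\|\xi\|_\h$, and take $\eta_m$ from Lemma \ref{tail}, with $K$ the set of first components of points of $\B$. Let $\xi\in\B$ and $\xi_u(t)=S(t)\xi$, so that $\xi_u(t)\in\B$ for all $t\ge0$. For $l>m$ the function $y=(P_l-P_m)u$ satisfies
\[
r_y\le r_u\le R,\qquad \|\LL_{r_u}y\|\le\|Q_mf(u)\|\le\eta_mr_u .
\]
Apply Lemma \ref{smooth} and let $l\to\infty$:
\[
\|Q_mS(t)\xi\|_{\h_s}^2\le C_R\,(t^{-1}+t^{-s})(1+\eta_mt)^{1+s},\qquad \xi\in\B,\ t>0 .
\]
Given $\varepsilon>0$, fix $T$ with $4C_R(T^{-1}+T^{-s})\le\varepsilon^2$, and then $m$ with $\eta_mT\le1$. Then $\|Q_m\zeta\|_{\h_s}\le\varepsilon$ for all $\zeta\in S(T)\B$, and so
\begin{equation}\label{compare}
\|\zeta-\zeta'\|_{\h_s}\le\lambda_m^{s/4}\|\zeta-\zeta'\|_\h+2\varepsilon,\qquad \zeta,\zeta'\in S(T)\B .
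\end{equation}

We have $\A=S(T)\A\subset S(T)\B$. Since $\varepsilon$ is arbitrary, \eqref{compare} shows that a sequence in $\A$ which converges in $\h$ also converges in $\h_s$. Thus $\A$ is compact in $\h_s$. Finally, if $B\subset\h$ is bounded, then $S(t)B\subset S(T)\B$ for all large $t$, and \eqref{compare} gives
\[
\limsup_{t\to\infty}\dist_{\h_s}(S(t)B,\A)\le\lambda_m^{s/4}\lim_{t\to\infty}\dist_\h(S(t)B,\A)+2\varepsilon=2\varepsilon .
\]
Hence $\A$ attracts $B$ in $\h_s$.
\end{proof}

\end{document}
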